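\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{keylemma}{Key Lemma}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newenvironment{proofc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\title{A short proof that $(2K_2,K_4)$-free graphs are recolorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Echeverr\'ia and Henderschedt recently proved that if $G$ is $(2K_2,K_4)$-free and $\ell>\chi(G)$, then any proper $\ell$-coloring of $G$ can be turned into any other by changing one vertex at a time, keeping the coloring proper. Their proof is computer-assisted and builds on several earlier theorems. We give a short proof from first principles. It also reproves the theorem of Gaspers and Huang that these graphs are $4$-colorable.
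\end{abstract}

\section{Introduction}\label{sec:intro}

Our graphs are finite and simple, and our colorings are proper. An \emph{$\ell$-coloring} takes its colors from $\{1,\dots,\ell\}$. The $\ell$-colorings of a graph $G$ form the vertex set of the \emph{reconfiguration graph} $\mathcal R_\ell(G)$, in which an edge joins two colorings that disagree on a single vertex. One coloring can be \emph{recolored} to another if they lie in the same component. The graph $G$ is \emph{recolorable} if $\mathcal R_\ell(G)$ is connected whenever $\ell$ exceeds the chromatic number $\chi(G)$.

A graph is \emph{$(F_1,\dots,F_k)$-free} if none of $F_1,\dots,F_k$ occurs in it as an induced subgraph. Belavadi, Cameron, and Merkel~\cite{BCM} determined the graphs $F$ for which all $F$-free graphs are recolorable. The graph $2K_2$ is not among them, by a construction of Feghali and Merkel~\cite{FM}. Belavadi and Cameron~\cite{BC} then settled every pair of forbidden graphs on at most four vertices except $(2K_2,K_4)$. That pair was settled by Echeverr\'ia and Henderschedt.

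\begin{theorem}[\cite{EH2}]\label{thm:main}
If $G$ is $(2K_2,K_4)$-free, then $\mathcal R_\ell(G)$ is connected for all $\ell>\chi(G)$.
\end{theorem}

The proof in~\cite{EH2} starts from the $4$-colorability of these graphs~\cite{GH}, the recolorability of $3$-colorable $2K_2$-free graphs~\cite{BCH}, and two special cases proved in~\cite{EH1}. It continues with a case analysis of the vertices attached to a $5$-cycle, supported by twenty computer-checked certificates. The proof given here uses none of these results and no computation. As a by-product it yields the following theorem of Gaspers and Huang, which answered a question of Wagon~\cite{Wagon}.

\begin{theorem}[\cite{GH}]\label{thm:four}
If $G$ is $(2K_2,K_4)$-free, then $\chi(G)\le 4$.
\end{theorem}

We need three definitions. A graph is \emph{reduced} if it has no distinct vertices $u,v$ with $N(u)\subseteq N(v)$. An independent set $S$ of $G$ is \emph{good} if $\chi(G-S)<\chi(G)$. A \emph{base} of a maximal independent set $I$ is an inclusion-minimal set $D\subseteq I$ such that every vertex outside $I$ has a neighbor in $D$.

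By known reductions, it is enough to show that every $\ell$-coloring of a reduced graph can be recolored so that some color class is good. Take any color class and enlarge it to a maximal independent set $I$. In a $(2K_2,K_4)$-free graph, a base of $I$ has at most three vertices. If it has at most one, then $I$ is clearly good. The other two sizes are handled by the following lemmas.

\begin{keylemma}\label{key:three}
Let $G$ be a reduced $(2K_2,K_4)$-free graph, and let $I$ be a maximal independent set with a base of size three. Then $\chi(G-I)\le 3$ and $\chi(G)=4$. In particular, $I$ is good.
\end{keylemma}

\begin{keylemma}\label{key:two}
Let $G$ be a reduced $(2K_2,K_4)$-free graph, and let $I$ be a maximal independent set with a base of size two. Then $\chi(G)\le4$. Moreover, for $\ell>\chi(G)$, every $\ell$-coloring in which $I$ is a color class can be recolored to one with a good color class.
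\end{keylemma}

The plan of reaching a good color class in a reduced graph is the one followed in~\cite{EH1,EH2}. The closest precedent for the use of a base is in~\cite{BC,BCH}. There, a maximal class of a fixed coloring is shown to contain, for each other class, a vertex adjacent to that whole class. The new step is to take a minimal dominating subset of a class of the \emph{given} coloring, and to describe the whole graph relative to those two or three vertices.

Section~\ref{sec:prelim} contains four known lemmas, with their short proofs. The Key Lemmas are proved in Sections~\ref{sec:three} and~\ref{sec:two}, and both theorems are deduced in Section~\ref{sec:main}.

\section{Recoloring reductions and basic structure}\label{sec:prelim}

A vertex or set is \emph{complete} to a set if all edges between them are present, and \emph{anticomplete} to it if none are. A vertex is \emph{mixed} on a set if it is neither complete nor anticomplete to it. In a $2K_2$-free graph, we say that two edges \emph{force} a third if they would induce a $2K_2$ without it.

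An independent set can be recolored with a color $\beta$, one vertex at a time, provided that none of its neighbors has color $\beta$. In particular, a color class can be enlarged to any independent set containing it.

The first reduction is due to Belavadi and Cameron~\cite[Lemma~3]{BC}.

\begin{lemma}\label{lem:reduced}
Let $u,v$ be distinct vertices of $G$ with $N(u)\subseteq N(v)$. If $G-u$ is recolorable, then so is $G$.
\end{lemma}

\begin{proof}
Let $\varphi,\psi$ be $\ell$-colorings, where $\ell>\chi(G)$. Starting from $\varphi$, give $u$ the color of $v$. Follow a recoloring sequence from $\varphi$ to $\psi$ on $G-u$, and each time $v$ changes color, give $u$ the same color immediately afterwards. Finally, give $u$ the color $\psi(u)$.
\end{proof}

Versions of the second reduction appear in~\cite{BCH,EH1,EH2}.

\begin{lemma}\label{lem:good}
Suppose that every proper induced subgraph of $G$ is recolorable, and let $\ell>\chi(G)$. Then all $\ell$-colorings with a good color class lie in one component of $\mathcal R_\ell(G)$.
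\end{lemma}

\begin{proof}
Let $S$ be good and let $\beta$ be a color. Since $G-S$ is recolorable and $\ell-1>\chi(G-S)$, all $\ell$-colorings in which $S$ is the class of $\beta$ lie in one component. One of them uses only $\chi(G)$ colors.

It therefore suffices to connect two colorings $\varphi,\psi$ that each use $\chi(G)$ colors. Let $\beta$ be a color not used by $\varphi$. Let $S$ be the class of $\beta$ in $\psi$ if this is nonempty, and any nonempty class of $\psi$ otherwise. Then $S$ is good. Recolor $S$ with $\beta$ in both $\varphi$ and $\psi$, and apply the previous paragraph.
\end{proof}

The remaining two lemmas are standard facts about $2K_2$-free graphs; see Chung, Gy\'arf\'as, Tuza, and Trotter~\cite{CGTT}.

\begin{lemma}\label{lem:nested}
The following hold in every $2K_2$-free graph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u$ and $v$ are nonadjacent, then $N(u)\setminus N(v)$ is complete to $N(v)\setminus N(u)$.
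\item If $S\ne\varnothing$ and $T$ are disjoint independent sets, then the sets $N(s)\cap T$ with $s\in S$ are linearly ordered by inclusion. Hence some $s\in S$ is adjacent to every vertex of $T$ that has a neighbor in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u'\in N(u)\setminus N(v)$ and $v'\in N(v)\setminus N(u)$, then $uu'$ and $vv'$ force $u'v'$. This is (i), and (ii) follows because $T$ contains no edge.
\end{proof}

\begin{lemma}\label{lem:five}
Let $H$ be a $(2K_2,K_3)$-free graph that is not bipartite. Then $V(H)$ has a partition into nonempty independent sets $R_1,\dots,R_5$ and a possibly empty set $Z$ of isolated vertices, such that $R_i$ is complete to $R_{i+1}$ and anticomplete to $R_{i+2}$ for all $i$ modulo $5$. In particular, each $H-R_i$ is bipartite, and $\chi(H)=3$.
\end{lemma}

\begin{proof}
A shortest odd cycle is induced, so it is a $5$-cycle $C=c_1c_2c_3c_4c_5$. A vertex adjacent to $c_j$ is adjacent to $c_{j-2}$ or $c_{j+2}$, as there is no induced $2K_2$. Since there is no triangle, every vertex with a neighbor on $C$ has neighborhood $\{c_{i-1},c_{i+1}\}$ on $C$ for some $i$. Put such a vertex in $R_i$, and put all other vertices in $Z$.

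The set $R_i\cup R_{i+2}$ is complete to $c_{i+1}$, so it is independent. For $u\in R_i$ and $u'\in R_{i+1}$, the edges $uc_{i-1}$ and $u'c_{i+2}$ force $uu'$. Finally, every vertex is anticomplete to some edge of $C$, so an edge with an end in $Z$ would lie in an induced $2K_2$.
\end{proof}

\section{Proof of Key Lemma~\ref{key:three}}\label{sec:three}

Let $\{x_1,x_2,x_3\}$ be a base of $I$. Throughout this section, $(i,j,k)$ is an arbitrary ordering of $1,2,3$. Partition $V(G)\setminus I$ according to neighborhoods in the base: a vertex lies in $A_i$ if this neighborhood is $\{x_i\}$, in $B_i$ if it is $\{x_j,x_k\}$, and in $M$ if it is the whole base. By minimality of the base, we can fix $a_i\in A_i$ for each $i$.

By Lemma~\ref{lem:nested}(i), applied to $x_i$ and $x_j$, the set $A_i\cup B_j$ is complete to $A_j\cup B_i$. Thus
\[
A_i\text{ is complete to }A_j,\qquad B_i\text{ is complete to }B_j,\qquad A_i\text{ is complete to }B_i.
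\]

Let $m\in M$. As $G$ has no $K_4$, there is an $i$ with $ma_i\notin E(G)$. For $a\in A_j$, the edges $aa_i$ and $mx_k$ force $ma$. So $m$ is complete to $A_j$, likewise to $A_k$, and hence anticomplete to $A_i$. This partitions $M$ into sets $M_1,M_2,M_3$, where $M_i$ is complete to $A_j\cup A_k$ and anticomplete to $A_i$. Put
\[
P_i=A_i\cup M_i .
\]
Each $P_i$ is independent, being complete to the edge $a_ja_k$. The set $M$ is also independent, since any two of its vertices are both complete to one of the edges $x_ia_i$. We will extend $P_1,P_2,P_3$ to a $3$-coloring of $G-I$, using two more facts:
\begin{align}
&\text{every vertex of $B_i$ has a nonneighbor in $M$;}\label{eq:miss}\\
&\text{no vertex of $M$ has neighbors in both $B_i$ and $B_j$.}\label{eq:one}
\end{align}
Indeed, a vertex of $B_i$ complete to $M$ would be complete to $N(x_i)=A_i\cup B_j\cup B_k\cup M$, although $G$ is reduced. A failure of \eqref{eq:one} would give a $K_4$ containing $x_k$.

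\begin{claim}\label{cl:empty}
If $M_k=\varnothing$, then each of $B_i$ and $B_j$ has a neighbor in $M$, and $B_k$ has none. Consequently, at most one of $M_1,M_2,M_3$ is empty.
\end{claim}

\begin{proofc}
Here $a_k$ is complete to $A_j\cup B_k\cup M=N(x_j)\setminus B_i$. Since $G$ is reduced, $a_k$ has a nonneighbor $b_i\in B_i$, and similarly a nonneighbor $b_j\in B_j$. For $m\in M$, the edges $ma_k$ and $b_ib_j$ show that $m$ is adjacent to $b_i$ or $b_j$. By \eqref{eq:miss}, both $b_i$ and $b_j$ therefore have neighbors in $M$. By \eqref{eq:one}, $B_k$ has none.
\end{proofc}

Choose $m_i\in M_i$ and $m_j\in M_j$ from two nonempty sets. Then $a_k$ is complete to the $5$-cycle $x_km_ia_ja_im_j$, so $\chi(G)\geq4$. It remains to prove that $\chi(G-I)\le3$.

\begin{claim}\label{cl:types}
If $b\in B_i$ has a neighbor in $P_j$, then either
\begin{enumerate}[label=(\Roman*)]
\item $b$ has a neighbor in $A_j$, and $N(b)\cap M=M_j$; or
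\item $b$ is mixed on $M_j$ and complete to $M\setminus M_j$.
\end{enumerate}
In either case, $b$ is mixed on neither $M_i$ nor $M_k$.
\end{claim}

\begin{proofc}
Suppose that $b$ has a neighbor $a\in A_j$. For $m\in M_j$, the edges $ba$ and $x_im$ force $bm$. A neighbor of $b$ in $M\setminus M_j$ would form a $K_4$ with $b,a,x_j$. So (I) holds.

Otherwise $b$ is anticomplete to $A_j$ and has a neighbor $p\in M_j$. For $m\in M\setminus M_j$, the edges $bp$ and $ma_j$ force $bm$. Now (II) follows from \eqref{eq:miss}.
\end{proofc}

Write $i\to j$ if there is an edge between $B_i$ and $P_j$, and $i\not\to j$ otherwise.

\begin{claim}\label{cl:arrows}
(a) No vertex of $B_i$ has neighbors in both $P_j$ and $P_k$. (b) If $i\to j$, then $j\not\to i$.
\end{claim}

\begin{proofc}
(a) By Claim~\ref{cl:types}, such a vertex is mixed on neither $M_j$ nor $M_k$, so it has neighbors in both $A_j$ and $A_k$. Together with $a_i$, this gives a $K_4$.

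(b) Suppose that $b\in B_i$ has a neighbor in $P_j$ and $b'\in B_j$ has a neighbor in $P_i$. If both satisfy (I), then $b$, $b'$ and their respective neighbors in $A_j$ and $A_i$ form a $K_4$. So we may assume that $b$ is mixed on $M_j$. By (a), neither $b$ nor $b'$ is adjacent to $a_k$. For $m\in M_j$, the edges $ma_k$ and $bb'$ show that $m$ is adjacent to $b$ or $b'$, and by \eqref{eq:one} it is adjacent to exactly one of them. Hence $b'$ is also mixed on $M_j$, contrary to Claim~\ref{cl:types}.
\end{proofc}

Let $B_i^j$ be the set of vertices of $B_i$ with no neighbor in $P_j$. Then $B_i=B_i^j\cup B_i^k$ by Claim~\ref{cl:arrows}(a), and $B_i=B_i^j$ if $i\not\to j$. Moreover, $P_j\cup B_i^j$ is independent. Indeed, if some $m\in M_j$ exists, then $B_i^j$ is anticomplete to the edge $x_im$. If not, Claim~\ref{cl:empty} gives a vertex $b\in B_k$, and $B_i$ is complete to the edge $x_jb$.

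\textbf{Case 1: One of $B_1,B_2,B_3$ is empty.}
By Claim~\ref{cl:arrows}(b) and symmetry, we may assume that $B_3=\varnothing$ and $2\not\to1$. Then the independent sets $P_1\cup B_2$, $P_2\cup B_1^2$, and $P_3\cup B_1^3$ cover $G-I$.

\textbf{Case 2: All of $B_1,B_2,B_3$ are nonempty.}
We choose the indices so that
\[
2\not\to1,\qquad 3\not\to2,\qquad 1\not\to3.
\]
Then $P_1\cup B_2$, $P_2\cup B_3$, and $P_3\cup B_1$ form a $3$-coloring of $G-I$. If no relation $i\to j$ holds, any indexing works. Otherwise we may assume that some $b_1\in B_1$ has a neighbor in $P_2$, and so $2\not\to1$. Fix $b_2\in B_2$.

We may also assume that $M_2\ne\varnothing$. For if $M_2=\varnothing$, then $M_1$ and $M_3$ are nonempty, and $b_1$ is anticomplete to $M$ by Claim~\ref{cl:types}. Also $b_1a_3\notin E(G)$ by Claim~\ref{cl:arrows}(a). For $m\in M_1$, the edges $b_1b_2$ and $ma_3$ then force $b_2a_3$. Thus $2\to3$ and $M_3\neq\varnothing$, and we can rotate the indices.

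Now $b_1$ has a neighbor $m\in M_2$ by Claim~\ref{cl:types}, and $m$ is anticomplete to $B_2\cup B_3$ by \eqref{eq:one}. For every $b_3\in B_3$, the edges $b_2b_3$ and $ma_1$ force $b_3a_1$. So $3\not\to2$ by Claim~\ref{cl:arrows}(a), and $1\not\to3$ by Claim~\ref{cl:arrows}(b). This proves Key Lemma~\ref{key:three}. \qed

\section{Proof of Key Lemma~\ref{key:two}}\label{sec:two}

Let $\{x,y\}$ be a base of $I$, and partition $V(G)\setminus I$ into
\[
X=N(x)\setminus N(y),\qquad M=N(x)\cap N(y),\qquad Y=N(y)\setminus N(x).
\]
The sets $X$ and $Y$ are nonempty by minimality of the base, and complete to each other by Lemma~\ref{lem:nested}(i). Since $G$ is reduced and $N(y)=Y\cup M$,
\begin{equation}\label{eq:X}
\text{every vertex of $X$ has a nonneighbor in $M$.}
\end{equation}
In particular $M\ne\varnothing$. So $G$ has a $5$-cycle passing through $x,X,Y,y,M$ in this order, and $\chi(G)\geq3$. Let $\ell>\chi(G)$, and consider any $\ell$-coloring in which $I$ is a color class.

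\textbf{Case 1: $\chi(G)=3$.}
Let $\psi$ be a $3$-coloring of $G$. If $\psi(x)=\psi(y)$, then this color is absent from $G-I$, so $I$ is good. We may thus assume that $\psi(x)=1$ and $\psi(y)=2$, so that $\psi$ equals $3$ on $M$. Color $3$ cannot appear on both $X$ and $Y$, so by symmetry we may assume that $\psi$ equals $1$ on $Y$. If $X$ contained an edge $aa'$, say with $\psi(a)=2$ and $\psi(a')=3$, then $aa'$ and $my$ would force $am$ for every $m\in M$, contrary to \eqref{eq:X}. Hence $X$, $Y$, and $M$ are all independent.

Return to the given $\ell$-coloring. By Lemma~\ref{lem:nested}(ii), some $a\in X$ is adjacent to every neighbor of $X$ in $G-I$, so we can recolor $X$ with the color of $a$. Make $Y$ monochromatic in the same way. Now $I,X,Y$ use three colors, and we recolor $M$ with a fourth. Then $Y$ is a color class, and we enlarge it to the good set $\psi^{-1}(1)$.

\textbf{Case 2: $\chi(G)\ge4$.}
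If $\chi(G-I)\le3$, then $\chi(G)=4$ and $I$ is good, so suppose that $\chi(G-I)\geq4$. As $G$ has no $K_4$, one of $X$ and $Y$ is independent, say $Y$. We will show that the independent set
\[
J=Y\cup\{x\}
\]
satisfies $\chi(G-J)\le3$ and can be made a color class. This gives both assertions of the lemma.

Since $V(G)\setminus I=N(x)\cup Y$, the triangle-free graph $G[N(x)]$ is not bipartite. Let $R_1,\dots,R_5,Z$ be its partition from Lemma~\ref{lem:five}. Then
\begin{equation}\label{eq:Y}
\text{$Y$ has a neighbor in every $R_i$,}
\end{equation}
for otherwise $Y\cup R_i$ and a bipartition of $N(x)\setminus R_i$ would give a $3$-coloring of $G-I$. Let $W=Y\cup(I\setminus\{x\})$ be the set of nonneighbors of $x$ other than $x$ itself.

\begin{claim}\label{cl:W}
The following hold for every $w\in W$ and every $i$.
\begin{enumerate}[label=(\alph*)]
\item If $w$ has a neighbor in $R_i\cup Z$, then $w$ is complete to $R_{i-2}$ or to $R_{i+2}$.
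\item $w$ has a neighbor in $R_{i-2}\cup R_{i+2}$.
\end{enumerate}
\end{claim}

\begin{proofc}
Nonneighbors of $w$ in $R_{i-2}$ and $R_{i+2}$ would form an edge anticomplete to $R_i\cup Z\cup\{w\}$, which gives (a). If (b) fails, then $N(w)\subseteq R_{i-1}\cup R_{i+1}\cup W$ by (a). Let $r\in R_i$. For $w'\in N(w)\cap W$, the edges $ww'$ and $xr$ force $w'r$. Hence $N(w)\subseteq N(r)$, although $G$ is reduced.
\end{proofc}

\begin{claim}\label{cl:label}
After rotating or reflecting the indices,
\[
R_2\cup R_5\subseteq X,\qquad R_1\cup R_4\subseteq M,\qquad R_3\cap M\ne\varnothing,
\]
and some $b\in Y$ has a neighbor in $R_4$ but none in $R_3\cap M$.
\end{claim}

\begin{proofc}
Note that $y\in W$, and that $M$ and $X$ consist of its neighbors and nonneighbors in $N(x)$. We first arrange that
\begin{equation}\label{eq:label}
R_1\cup R_4\subseteq M,\qquad R_3\cap M\neq\varnothing,\qquad X\cap(R_5\cup Z)\ne\varnothing.
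\end{equation}
Suppose that $X$ meets two consecutive sets, say $R_2$ and $R_3$. Then $R_5\subseteq X$ by Claim~\ref{cl:W}(a). By Claim~\ref{cl:W}(b) and symmetry, we may assume that $M$ meets $R_3$. Claim~\ref{cl:W}(a) now gives $R_1\subseteq M$ (take $i=3$), and then $R_4\subseteq M$ (take $i=1$). If instead $X$ meets no two consecutive sets, we may assume that $X\subseteq R_2\cup R_5\cup Z$ and, since $X\neq\varnothing$, that $X$ meets $R_5\cup Z$. In both cases \eqref{eq:label} holds.

By \eqref{eq:Y} and Lemma~\ref{lem:nested}(ii), some $b\in Y$ has neighbors in both $R_1$ and $R_4$. Since $N(y)=Y\cup M$ contains no triangle, $b$ is anticomplete to $M\cap(R_2\cup R_3)$. So $b$ is not complete to $R_3$. It has a neighbor in $R_5\cup Z$, because it is complete to $X$. By Claim~\ref{cl:W}(a), $b$ is complete to $R_2$, and therefore $R_2\subseteq X$.

In the first case we already know that $R_5\subseteq X$. In the second, \eqref{eq:label} now also holds with $R_2,R_5$ interchanged and $R_3,R_4$ interchanged, so the same argument gives $R_5\subseteq X$.
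\end{proofc}

\begin{claim}\label{cl:J}
$\chi(G-J)\le3$.
\end{claim}

\begin{proofc}
The vertex set of $G-J$ is $N(x)\cup(I\setminus\{x\})$. As in the proof of \eqref{eq:Y}, it suffices to show that $I\setminus\{x\}$ is anticomplete to $R_2$ or to $R_5$. Suppose not. By Lemma~\ref{lem:nested}(ii), some $w\in I\setminus\{x\}$ has neighbors $r_2\in R_2$ and $r_5\in R_5$. Both of these lie in $X$.

We show that $w$ is complete to $R_3\cup R_4$. By Lemma~\ref{lem:nested}(i), applied to $w$ and $y$, both $r_2$ and $r_5$ are complete to $M\setminus N(w)$. Hence $w$ is complete to $R_4$ and to $R_3\cap M$. Let $b$ be as in Claim~\ref{cl:label}, and let $m\in R_3\cap M$. Then $bw\notin E(G)$, since otherwise $b$, $w$, $r_5$ and a neighbor of $b$ in $R_4$ form a $K_4$. So for every $a\in R_3\cap X$, the edges $ba$ and $wm$ force $wa$, as required.

Since $N(w)\not\subseteq N(x)$, the vertex $w$ has a neighbor $b'\in Y$. This vertex is adjacent to $r_2$ and $r_5$, and by Claim~\ref{cl:W}(b) to some $r\in R_3\cup R_4$. Then $w,b',r$ and one of $r_2,r_5$ form a $K_4$, a contradiction.
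\end{proofc}

\begin{claim}\label{cl:reach}
The given $\ell$-coloring can be recolored so that $J$ is a color class.
\end{claim}

\begin{proofc}
By Lemma~\ref{lem:nested}(ii), each $R_i$ contains a vertex $r_i$ adjacent to every neighbor of $R_i$ in $G-I$. Recolor $R_i$ with the color of $r_i$, for each $i$.

Suppose that $R_1,\dots,R_5$ use at least four colors. Then at least three of these sets have a color that appears on none of the other four, and two of those three, say $R_i$ and $R_j$, are not consecutive. By Lemma~\ref{lem:nested}(ii), we may assume that $N(r_i)\cap Y\subseteq N(r_j)\cap Y$. No neighbor of $R_i$ then has the color of $R_j$, so we recolor $R_i$ with that color. Repeating this if necessary, we reach a coloring in which $R_1,\dots,R_5$ use only three colors.

All neighbors of $Z$ in $G-I$ lie in $Y$, and $R_2\subseteq X$ is complete to $Y$. So we can recolor $Z$ with the color of $R_2$. Now $N(x)\cup I$, which contains every vertex outside $J$, uses only four colors. As $\ell\geq5$, we can recolor $J$ with a fifth.
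\end{proofc}

This proves Key Lemma~\ref{key:two}. \qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:four}}\label{sec:main}

Let $I$ be a maximal independent set of a nonempty $(2K_2,K_4)$-free graph $G$, and let $D$ be a base of $I$. By minimality, each vertex of $D$ has a neighbor adjacent to no other vertex of $D$. These neighbors form a clique by Lemma~\ref{lem:nested}(i), so $|D|\le3$. If $|D|\le1$, then some vertex of $I$ is complete to $G-I$. In that case $I$ is good and $G-I$ is triangle-free.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a counterexample with as few vertices as possible, and let $\ell>\chi(G)$ be such that $\mathcal R_\ell(G)$ is disconnected. By Lemma~\ref{lem:reduced}, $G$ is reduced. Given any $\ell$-coloring, enlarge one color class to a maximal independent set $I$, and let $D$ be a base of $I$. If $|D|\le1$, then $I$ is good. If $|D|=3$, then $I$ is good by Key Lemma~\ref{key:three}. If $|D|=2$, then Key Lemma~\ref{key:two} lets us recolor further to obtain a good class. Thus every component of $\mathcal R_\ell(G)$ contains a coloring with a good class. By Lemma~\ref{lem:good} there is only one component, a contradiction.
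\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
A smallest counterexample $G$ is reduced, since a vertex $u$ with $N(u)\subseteq N(v)$ can be given the color of $v$. Let $D$ be a base of any maximal independent set $I$. If $|D|\le1$, then $\chi(G-I)\le3$ by Lemma~\ref{lem:five}. Otherwise one of the Key Lemmas applies. In each case $\chi(G)\le4$, a contradiction.
\end{proof}

\noindent\textbf{Declaration of AI use.} This paper was written by Claude, an AI model. No step of the argument depends on a computer calculation.

\begin{thebibliography}{9}

\bibitem{BC}
M.~Belavadi and K.~Cameron, Recoloring some hereditary graph classes, \emph{Discrete Appl. Math.} 361 (2025).

\bibitem{BCH}
M.~Belavadi, K.~Cameron, and E.~Hildred, Frozen colourings in $2K_2$-free graphs, arXiv:2409.13161.

\bibitem{BCM}
M.~Belavadi, K.~Cameron, and O.~Merkel, Reconfiguration of vertex colouring and forbidden induced subgraphs, \emph{European J. Combin.} 118 (2024); arXiv:2206.09268.

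\bibitem{CGTT}
F.~R.~K. Chung, A.~Gy\'arf\'as, Zs.~Tuza, and W.~T. Trotter, The maximum number of edges in $2K_2$-free graphs of bounded degree, \emph{Discrete Math.} 81 (1990), 129--135.

\bibitem{EH1}
H.~Echeverr\'ia and O.~Henderschedt, On the recolorability of $(2K_2,K_4)$-free graphs, arXiv:2607.07860 (2026). Also titled \emph{$(2K_2,K_4)$-free graphs are recolorable I: The $C_5$-free case}.

\bibitem{EH2}
H.~Echeverr\'ia and O.~Henderschedt, Yes, $(2K_2,K_4)$-free graphs are recolorable, arXiv:2609.28893 (2026). Also titled \emph{$(2K_2,K_4)$-free graphs are recolorable II: The general case}.

\bibitem{FM}
C.~Feghali and O.~Merkel, Mixing colourings in $2K_2$-free graphs, arXiv:2108.00001.

\bibitem{GH}
S.~Gaspers and S.~Huang, $(2P_2,K_4)$-free graphs are $4$-colorable, \emph{SIAM J. Discrete Math.} 33 (2019); arXiv:1807.05547.

\bibitem{Wagon}
S.~Wagon, A bound on the chromatic number of graphs without certain induced subgraphs, \emph{J. Combin. Theory Ser. B} 29 (1980), 345--346.

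\end{thebibliography}

\end{document}
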